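\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\G}{\mathcal G}
\newcommand{\om}{\omega}
\newcommand{\la}{\lambda}
\newcommand{\Symp}{\mathrm{Symp}}
\newcommand{\Diff}{\mathrm{Diff}}

\begin{document}

\title{Semi-free Hamiltonian $S^1$-manifolds, one level at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Gonz\'alez's theorem that a closed symplectic 6-manifold with a semi-free circle action and a finite non-empty fixed set is equivariantly symplectomorphic to a product of three spheres. The isomorphism is constructed near each level of the Hamiltonian separately, and an elementary extension lemma makes the pieces fit. No blow-up or blow-down is followed, and the order of the critical values plays no role. The same lemma proves a corrected form, in all dimensions, of Gonz\'alez's classification of manifolds with rigid reduced spaces by their fixed point data.
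\end{abstract}

\maketitle

\section{Introduction.}

Let the circle $S^1=\R/\Z$ act symplectically on a closed connected symplectic manifold $(M,\om)$, with generating vector field $X$. All our actions are \textbf{semi-free}, that is, free off the fixed set. If $\iota_X\om=-dH$ we call $M$ a Hamiltonian $S^1$-manifold, and we normalize $H$ to have minimum $0$. We write $Z_t=H^{-1}(t)$ for a level, $F_t$ for its set of fixed points, and $M_t=Z_t/S^1$ for the reduced space, with reduced form $\om_t$. Primes refer to a second such manifold $M'$.

An \textbf{isomorphism over} an interval $J$, open in $H(M)$, is an equivariant symplectomorphism $f:H^{-1}(J)\to H'^{-1}(J)$ with $H'\circ f=H$. It induces maps $f_t:M_t\to M'_t$. Gonz\'alez \cite{Go} asked when $M$ is determined by the following information.

\begin{definition}\label{d:data}
Suppose that on each non-extremal critical level either all fixed components have index 2 or all have coindex 2. The reduced space $M_\la$ at such a level is a symplectic manifold which contains $F_\la$ and carries a circle bundle $P_\la$ (see \S\ref{ss:general}). We say that $M$ and $M'$ have the \textbf{same fixed point data} if they have the same critical values and the following hold.
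\begin{itemize}
\item At each non-extremal critical value $\la$ the same alternative holds for both, and some symplectomorphism $(M_\la,F_\la)\to(M'_\la,F'_\la)$ matches the Euler classes of $P_\la$ and $P'_\la$.
\item At each extremal value $\la$, some symplectomorphism $F_\la\to F'_\la$ is covered by an isomorphism of symplectic normal bundles.
\end{itemize}
\end{definition}

The next condition is implied by the rigidity assumption of \cite[Definition 1.4]{Go}.

\begin{definition}\label{d:rigid}
$M$ is \textbf{rigid} if, for every regular value $t$,
\begin{enumerate}
\item[(R1)] $\Symp(M_t,\om_t)\cap\Diff_0(M_t)$ is path connected;
\item[(R2)] every form that is cohomologous to $\om_t$, and is joined to it by a path of symplectic forms, is joined to it by a path of cohomologous symplectic forms.
\end{enumerate}
\end{definition}

Theorem 1.5 of \cite{Go} asserts that a rigid manifold is determined by its fixed point data. Kessler and Wardenski showed that this is false as stated \cite[Example 2.1]{KW1}: identifications made at different critical levels may conflict. So a hypothesis must be added. Between two consecutive critical values, the gradient flow identifies all the reduced spaces, canonically up to isotopy. An isomorphism $f^\la$ over an interval about a critical value $\la$ therefore determines a smooth isotopy class of diffeomorphisms $M_t\to M'_t$ on each adjacent interval of regular values. Call the family $\{f^\la\}$ \textbf{compatible} if, on each such interval, the classes coming from the two ends coincide. The restrictions of a global isomorphism are compatible, so this hypothesis is necessary.

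\begin{theorem}\label{t:general}
Let $M$ and $M'$ be semi-free Hamiltonian $S^1$-manifolds with the same fixed point data. Then there is an isomorphism $f^\la$ over an interval about each critical value $\la$. If $M$ is rigid and the $f^\la$ can be chosen compatible, then $M$ and $M'$ are equivariantly symplectomorphic.
\end{theorem}

Our main objective is the uniqueness theorem \cite[Theorem 1.7]{Go}, which needs no correction. Let $Y(\la_1,\la_2,\la_3)$ be the product of three 2-spheres of areas $\la_i>0$, with the circle rotating all three at unit speed.

\begin{theorem}[Gonz\'alez]\label{t:main}
Let $M$ be a closed connected symplectic 6-manifold with a semi-free symplectic circle action whose fixed set is finite and non-empty. Then $M$ is equivariantly symplectomorphic to some $Y(\la_1,\la_2,\la_3)$.
\end{theorem}

Tolman and Weitsman \cite{TW} had shown that such an action is Hamiltonian and has the equivariant cohomology of $Y$. The proof in \cite{Go} grows an isomorphism upwards from the minimum. It crosses regular intervals by means of two-parameter families of symplectic forms. It crosses critical levels by following the blow-ups and blow-downs of Guillemin and Sternberg \cite{GS}, in an order that depends on the $\la_i$. Theorem \ref{t:main} can also be deduced from the more general six-dimensional results of Kessler and Wardenski \cite{KW1,KW2}. They too extend a given isomorphism across each critical level, and for this they move exceptional spheres into position.

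Here nothing is carried across a critical level. Localization computes the intersection form of every reduced space, regular or critical, from the one group $H^2_{S^1}(M)$. This gives an isomorphism near each level, and any two of these agree on the cohomology of the regular reduced spaces where both are defined. Lemma \ref{l:extend} then shows that their difference near such a level extends to an automorphism of all of $M$, so it can be removed.

Several ingredients are borrowed. The local results of \S\ref{s:local} are essentially due to Guillemin and Sternberg \cite[Theorem 13.1]{GS} and McDuff \cite[\S3.2]{Mc09}, and they also appear in \cite{Go}; we include proofs. Gluing by means of the connectedness of symplectomorphism groups is Gonz\'alez's idea, developed in \cite{Mc09,KW1}. The use of equivariant cohomology to keep different levels consistent comes from \cite{KW2}, where it is attributed to Tolman. Like the earlier proofs, ours relies on the uniqueness and connectedness theorems for rational surfaces. To these we add the rationality criterion of Liu and Ohta--Ono. All three are stated in \S\ref{ss:four}. The proof of Theorem \ref{t:main} uses neither Theorem \ref{t:general} nor \S\ref{ss:general}.

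\section{Gluing local isomorphisms.}\label{s:glue}

\subsection{Two standard facts.}
Cohomology has integer coefficients, and $u$ is the generator of $H^2_{S^1}(\mathrm{pt})$. A form is \textbf{basic} if it is invariant and annihilated by $\iota_X$. We use freely the connectedness of the levels $Z_t$, Moser's argument, and the equivariant Darboux and Weinstein theorems; see \cite{MS}. For a small interval $J$ about any value $t$, the gradient flow gives an equivariant deformation retraction of $H^{-1}(J)$ onto $Z_t$.

\begin{lemma}[Kirwan \cite{Ki}]\label{l:kirwan}
For every $t$, the restriction $H^*_{S^1}(M)\to H^*_{S^1}(Z_t)$ is onto.
\end{lemma}

\begin{proof}
$M$ is built from $H^{-1}[t-\epsilon,t+\epsilon]$ by attaching the negative disc bundles of the higher fixed components and the positive disc bundles of the lower ones. The weights are $\pm1$, so the equivariant Euler class of such a bundle over $F$ has leading coefficient $\pm1$ in $H^*(F)[u]$, and is not a zero divisor. By the Thom isomorphism, the relative cohomology of each attachment injects into the absolute cohomology. Hence each restriction map is onto.
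\end{proof}

\begin{lemma}\label{l:jet}
Let $N$ be a closed submanifold of a closed symplectic manifold $W$. Let $g$ be a symplectomorphism between neighborhoods of $N$ such that $g$ and $dg$ are the identity along $N$. Then $g$ agrees near $N$ with the time-one map of a Hamiltonian isotopy of $W$ that fixes $N$ pointwise. If a symplectic circle action preserves $N$ and commutes with $g$, the Hamiltonian can be taken invariant.
\end{lemma}

\begin{proof}
In an (equivariant) Weinstein neighborhood of the diagonal, the graph of $g$ near $N$ is the graph of a closed (invariant) one-form $\eta$ whose 1-jet vanishes along $N$. Near $N$, the graphs of $s\eta$, $0\le s\le1$, define a symplectic isotopy from the identity to $g$ that fixes $N$. The closed one-forms generating it vanish on $N$, so on a tubular neighborhood they have unique primitives that vanish on $N$. Multiply these by an (invariant) cut-off function.
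\end{proof}

\subsection{Extending automorphisms.}
Let $\G$ be the group of automorphisms $\gamma$ of $M$ such that $\gamma_s$ is symplectically isotopic to the identity for every regular value $s$. A closed basic one-form on $M$ generates an invariant symplectic vector field that preserves $H$. So the flow of any time-dependent closed basic one-form lies in $\G$.

\begin{lemma}\label{l:extend}
Let $g$ be an automorphism of $M$ over an interval about a regular value $t$. If $g_t$ is symplectically isotopic to the identity, then $g$ agrees near $Z_t$ with an element of $\G$.
\end{lemma}

\begin{proof}
Functions on $M_t$ extend to invariant functions on $M$, and classes in $H^1_{S^1}(M)$ are represented by closed basic one-forms with integer periods. By Lemma \ref{l:kirwan}, therefore, smooth families of closed one-forms on $M_t$ extend to smooth families of closed basic one-forms on $M$, and maps $M_t\to\R/\Z$ extend to invariant maps $M\to\R/\Z$. Put $r=H-t$. We compose $g$ with three elements of $\G$ so that Lemma \ref{l:jet} applies.

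First, extend to $M$ the closed one-forms that generate an isotopy from the identity to $g_t$. The resulting element of $\G$ induces $g_t$. So we may assume that $g_t$ is the identity.

Then $g(x)=h(x)\cdot x$ on $Z_t$, for some invariant $h:M\to\R/\Z$. Let $\Phi^s$ be the flow generated by $dh$. The time-one map of the Hamiltonian $rh$ is
\[
x\longmapsto h(x)\cdot\Phi^{r(x)}(x),
\]
which is well defined although $h$ is only defined modulo $\Z$. This map lies in $\G$ and equals $g$ on $Z_t$. So we may assume that $g$ is the identity on $Z_t$.

Now $dg$ is symplectic and fixes $TZ_t$ pointwise. Hence along $Z_t$ the vector $dg(v)-v$ is $\om$-orthogonal to $TZ_t$, and
\[
dg(v)=v+k\,dH(v)\,X
\]
for an invariant function $k$, which we extend to $M$. The time-one map of $\frac12r^2k$ fixes $Z_t$ and has the same derivative there. So we may assume that $dg$ is the identity along $Z_t$. Apply Lemma \ref{l:jet} with $N=Z_t$.
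\end{proof}

\begin{proposition}\label{p:glue}
Suppose that $H(M)=H'(M')$ is covered by intervals, with an isomorphism given over each. Suppose that any two of these induce symplectically isotopic maps $M_t\to M'_t$ at each regular value $t$ where both are defined. Then $M$ and $M'$ are equivariantly symplectomorphic.
\end{proposition}

\begin{proof}
Choose $0=t_0<t_1<\dots<t_m=\max H$, with $t_1,\dots,t_{m-1}$ regular, so that each $[t_{j-1},t_j]$ lies in one of the intervals. Let $f^j$ be the corresponding isomorphism. For $j=1,\dots,m-1$ in turn, Lemma \ref{l:extend} gives $\gamma\in\G$ equal to $(f^{j+1})^{-1}f^j$ near $Z_{t_j}$, and we replace $f^{j+1}$ by $f^{j+1}\gamma$. This does not change the symplectic isotopy classes that $f^{j+1}$ induces, and it makes $f^{j+1}$ equal to $f^j$ near $Z_{t_j}$. The restrictions of the $f^j$ to the sets $H^{-1}[t_{j-1},t_j]$ now form the required map.
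\end{proof}

\section{Constructing local isomorphisms.}\label{s:local}

\subsection{From a level to its neighborhood.}
The following is a relative form of the coisotropic neighborhood theorem. The sets $F_t$ and $F'_t$ may be empty.

\begin{lemma}\label{l:thicken}
Let $t$ be a non-extremal value of $H$ and $H'$. Let $\psi$ be an equivariant symplectomorphism between neighborhoods of $F_t$ and $F'_t$ with $H'\circ\psi=H$. Let $\hat\phi:Z_t\to Z'_t$ be an equivariant homeomorphism that equals $\psi$ near $F_t$ and that, off $F_t$, is a diffeomorphism covering a symplectomorphism. Then $\hat\phi$ extends to an isomorphism over an interval about $t$.
\end{lemma}

\begin{proof}
Choose invariant metrics for which $\psi$ is an isometry near $F_t$. Off the fixed points, rescale the gradients of $H$ and $H'$ to vector fields $V,V'$ with $dH(V)=dH'(V')=1$. Extend $\hat\phi$ along short flow segments through $Z_t\setminus F_t$ so that it intertwines $V$ and $V'$. Near $F_t$ this extension agrees with $\psi$. Together they define an equivariant local diffeomorphism $f$ near $Z_t$ with $H'\circ f=H$. Since $f$ maps the compact set $Z_t$ bijectively to $Z'_t$, it is a diffeomorphism $H^{-1}(J)\to H'^{-1}(J)$ for a small interval $J$ about $t$.

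The closed form $\beta=f^*\om'-\om$ is basic, vanishes near $F_t$, and pulls back to zero on $Z_t\setminus F_t$. Integrating $\iota_V\beta$ along the flow segments, starting from $Z_t$, gives a basic primitive $\sigma$ of $\beta$ that vanishes near $F_t$ and at every point of $Z_t$.

The forms $\Omega_s=\om+s\beta$, $0\le s\le 1$, equal $\om$ near $F_t$ and satisfy $\iota_X\Omega_s=-dH$. At a point of $Z_t\setminus F_t$, a vector in the kernel of $\Omega_s$ is therefore tangent to $Z_t$. Since $\Omega_s$ and $\om$ agree on $TZ_t$, it is a multiple of $X$, and since $dH\neq0$ it is zero. So all $\Omega_s$ are symplectic near $Z_t$. Moser's vector field $\xi_s$, defined by $\iota_{\xi_s}\Omega_s=-\sigma$, is invariant and vanishes on $Z_t$, and $dH(\xi_s)=-\sigma(X)=0$. Its time-one map $\mu$ is thus defined over a smaller interval, and $f\circ\mu$ is the required isomorphism.
\end{proof}

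\subsection{Regular levels and isolated fixed points.}\label{ss:isolated}
Suppose that $\dim M=6$, that $t$ is non-extremal, and that $F_t$ is finite. At each point of $F_t$ fix an equivariant Darboux chart with coordinates $(w,z)\in\C\times\C^2$ in which
\[
H=t\pm\pi(|z|^2-|w|^2).
\]
The sign is $+$ for index 2 and $-$ for index 4. The level $Z_t$ is the cone $|w|=|z|$, and the map $z\mapsto(|z|,z)$ meets each of its orbits once. Off the origin this map pulls $\om$ back to the standard form of $\C^2$, because its first coordinate is real. Taking $z$ as a Darboux chart makes $M_t$ a closed symplectic 4-manifold.

\begin{lemma}\label{l:lift}
Let $t$ be a value of this kind for $M$ and $M'$, or a regular value of both in any dimension. Let $\phi:M_t\to M'_t$ be a symplectomorphism that maps $F_t$ onto $F'_t$, preserving indices, and that matches the Euler classes of the circle bundles over $M_t\setminus F_t$ and $M'_t\setminus F'_t$. Then there is an isomorphism $f$ over an interval about $t$ such that $f_t$ is isotopic to $\phi$ relative to $F_t$.
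\end{lemma}

\begin{proof}
In the charts at $p\in F_t$ and $\phi(p)$, the map $\phi$ is a symplectic germ of $(\C^2,0)$. The germs $\phi(sz)/s$ join it to its linear part, and $\mathrm{Sp}(4,\R)$ is connected. Cutting off the Hamiltonian of the resulting path, we may assume that $\phi$ is the identity in these charts near each $p$. Let $\psi$ be the identity in the corresponding charts of $M$ and $M'$.

Since the Euler classes match, $\phi$ lifts to a bundle isomorphism $\hat\phi:Z_t\setminus F_t\to Z'_t\setminus F'_t$. Over a small punctured ball about $p$, it differs from $\psi$ by a map to $\R/\Z$. The punctured ball is simply connected, so this map lifts to $\R$. Cut off the lift and correct $\hat\phi$ by the resulting gauge transformation. Now $\hat\phi=\psi$ near $F_t$, and Lemma \ref{l:thicken} applies.
\end{proof}

\subsection{Fixed components of any dimension.}\label{ss:general}
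This subsection is needed only for Theorem \ref{t:general}. Let $F$ be a fixed component on a non-extremal level $\la$ as in Definition \ref{d:data}. Its normal bundle is a sum $L\oplus E$ of Hermitian bundles, where the line bundle $L$ is the negative part in the index 2 case and the positive part in the coindex 2 case. Fix a standard model near $F$, with fibre coordinates $(w,z)\in L\oplus E$, in which
\[
\om=\om|_F+d\theta_L+d\theta_E,\qquad H=\la\pm\pi(|z|^2-|w|^2).
\]
Here $\theta_L,\theta_E$ are the fibrewise radial Liouville forms, extended by unitary connections. The torus $T^2$ that rotates $L$ and $E$ separately preserves $\om$.

The map $(v,z)\mapsto(|z|v,z)$, where $v\in L$ is a unit vector, parametrizes $Z_\la$ near $F$ and is a diffeomorphism where $z\ne0$. Gluing its domain to $Z_\la\setminus F_\la$, for each $F$, gives a manifold $P_\la$ with a free circle action and quotient $M_\la$. The form $\theta_L$ pulls back to $|z|^2$ times a smooth form. Hence the reduced form extends smoothly and non-degenerately over $F$, and the symplectic normal bundle of $F$ in $M_\la$ is $L\otimes E$.

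\begin{lemma}\label{l:germ}
If $M$ and $M'$ have the same fixed point data, then there is an isomorphism over an interval about each critical value $\la$.
\end{lemma}

\begin{proof}
For extremal $\la$ this is the equivariant symplectic neighborhood theorem. Otherwise let $\phi:M_\la\to M'_\la$ be the given symplectomorphism. Using polar decomposition and a Hamiltonian that is quadratic in the normal directions, we may assume that $d\phi:L\otimes E\to L'\otimes E'$ is unitary along each component $F$. Lift $\phi$ to a bundle isomorphism $\hat\phi:P_\la\to P'_\la$. Over $F$ this gives a unitary map $L\to L'$, and then $d\phi$ determines a unitary map $E\to E'$. The neighborhood theorem gives a $T^2$-equivariant symplectomorphism $\psi$, defined near $F$ in $M$, that extends $\phi|_F$ and has these maps as its normal derivative.

By equivariance under the rotation of $L$ and Whitney's theorem on even functions, in local unitary frames $\psi(x,w,z)=(b,aw,c)$. Here $x\in F$, the maps $a,b,c$ are smooth functions of $(x,|w|^2,z)$, and $|a|=1$ on $F$. So $\psi$ induces on $P_\la$ the smooth map
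\[
\hat\psi(x,v,z)=(b,\,av/|a|,\,c),\qquad\text{with $a,b,c$ evaluated at }(x,|z|^2,z).
\]
It equals $\hat\phi$ over $F$, and it covers a symplectomorphism $\bar\psi$ with the same 1-jet as $\phi$ along $F$. By Lemma \ref{l:jet}, a Hamiltonian isotopy fixing $F_\la$ makes $\phi=\bar\psi$ near $F_\la$. Lifting this isotopy by a connection leaves $\hat\phi$ unchanged over $F_\la$. Now $\hat\phi$ and $\hat\psi$ differ near $F_\la$ by a map to $\R/\Z$ that vanishes on $F_\la$, and so lifts to $\R$. We conclude as in Lemma \ref{l:lift}.
\end{proof}

\section{Dimension six.}

\subsection{Facts about rational surfaces.}\label{ss:four}
A closed symplectic 4-manifold is \textbf{rational} if it is diffeomorphic, preserving orientation, to $S^2\times S^2$ or to some $\C P^2\#k\overline{\C P^2}$.

\begin{theorem}\label{t:four}
Let $B$ and $B'$ be closed connected symplectic 4-manifolds.
\begin{enumerate}
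\item[(a)] If $b_1(B)=0$ and $c_1(B)\cdot[\om_B]>0$, then $B$ is rational.
\item[(b)] If $B$ and $B'$ are rational with $b_2\le4$, then every isometry $H^2(B')\to H^2(B)$ that preserves the first Chern class and the symplectic class is induced by a symplectomorphism $B\to B'$.
\item[(c)] If $B$ is rational with $b_2\le4$, then every symplectomorphism of $B$ that acts trivially on $H^2(B)$ is symplectically isotopic to the identity.
\end{enumerate}
\end{theorem}

Part (a) is due to Liu \cite{Liu} and Ohta--Ono \cite{OO}. Part (b) combines two results. The isometry is induced by a diffeomorphism, by Wall \cite{Wa}. Cohomologous symplectic forms on a rational manifold differ by a diffeomorphism that acts trivially on homology, by \cite{Gr,Ta,LM,Mc98,LL}; see \cite[\S3]{Sa} and \cite{KK}. Part (c) is due to Gromov, Abreu--McDuff, Lalonde--Pinsonnault, Pinsonnault and Evans \cite{Gr,AM,LP,Pi,Ev}; see \cite{LLW} for a treatment of arbitrary symplectic forms on the blow-ups.

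\subsection{Proofs of the theorems.}

\begin{proof}[Proof of Theorem \ref{t:main}]
Tolman and Weitsman \cite[Theorems 1 and 2, \S4]{TW} prove the following. The action is Hamiltonian and $H^1_{S^1}(M)=0$. The fixed points can be labelled $p_I$, for $I\subset\{1,2,3\}$, so that $p_I$ has index $2|I|$, and so that the rule $a|_{p_I}=a(I)u$ identifies $H^2_{S^1}(M)$ with the group
\[
\Lambda=\Big\{\,I\mapsto n_0+\sum_{i\in I}n_i\ :\ n_0,\dots,n_3\in\Z\Big\}\cong\Z^4 .
\]
The equivariant symplectic class shows that the function $I\mapsto H(p_I)$ lies in $\Lambda\otimes\R$. Thus $H(p_I)=\sum_{i\in I}\la_i$, where $\la_i=H(p_{\{i\}})>0$.

Let $M'=Y(\la_1,\la_2,\la_3)$, with its fixed points $p'_I$ labelled in the obvious way. Then $H'(p'_I)=H(p_I)$, and $H^2_{S^1}(M')$ is also identified with $\Lambda$. Call an isomorphism $f$ over $J$ \textbf{marked} if $f^*a=a$ in $H^2_{S^1}(H^{-1}(J))$ for all $a\in\Lambda$. We construct a marked isomorphism about every value $t$. At the two extrema the equivariant Darboux theorem gives one, since there $H^{-1}(J)$ is a ball about a fixed point. So let $t$ be non-extremal.

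\smallskip
\noindent\emph{Step 1: the cohomology of $M_t$.}
Near a fixed point, $Z_t$ is a cone on a free $S^1$-space with quotient $S^3$. By Mayer--Vietoris, restriction gives isomorphisms
\begin{equation}\label{e:mv}
H^k_{S^1}(Z_t)\cong H^k(M_t\setminus F_t)\oplus H^k_{S^1}(F_t),\qquad H^k(M_t)\cong H^k(M_t\setminus F_t)\qquad(k=1,2).
\end{equation}
By Lemma \ref{l:kirwan}, it follows that $b_1(M_t)=0$ and that restriction to $Z_t\setminus F_t$ defines a surjection
\[
\kappa_t:\Lambda\to H^2(M_t).
\]
In particular $b_2(M_t)\le4$. Along $Z_t\setminus F_t$, the bundle $TM$ is the sum of the pull-back of $TM_t$ and a trivial complex line, and $\om$ restricts to the pull-back of $\om_t$. So the equivariant Chern class and the equivariant symplectic class with moment map $H-t$ give
\begin{equation}\label{e:classes}
c_1(M_t)=\kappa_t\big(I\mapsto 3-2|I|\big),\qquad [\om_t]=\kappa_t\big(I\mapsto t-H(p_I)\big).
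\end{equation}
Up to a universal sign, the Euler class of the circle bundle over $M_t\setminus F_t$ is $\kappa_t(u)$.

To find the intersection form, replace each cone $|w|=|z|$ in $Z_t$ by $|w|=\rho(z)$, where $\rho$ is smooth, positive, radial, and equal to $|z|$ outside a small ball. The result is a smooth invariant hypersurface without fixed points. Its quotient is again $M_t$, through the charts $z\mapsto(\rho(z),z)$. The region below it contains $p_I$ exactly when $I$ belongs to
\[
S_t=\{I: H(p_I)<t\}\cup\{I: H(p_I)=t,\ |I|=2\}.
\]
The product of the weights at $p_I$ is $(-1)^{|I|}$, so the localization formula for a manifold with boundary \cite{Ka} reads
\begin{equation}\label{e:form}
\kappa_t(a)\cdot\kappa_t(b)=\sum_{I\in S_t}(-1)^{|I|}a(I)\,b(I).
\end{equation}
The same formulas hold for $M'_t$ and its surjection $\kappa'_t$, with the same set $S_t$.

\smallskip
\noindent\emph{Step 2: a symplectomorphism $M_t\to M'_t$.}
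On $M'$ choose the charts of \S\ref{ss:isolated} to be equivariant for the standard action of $T^3$. Then $M'_t$ is a symplectic toric manifold. Its first Chern class is dual to the sum of its boundary spheres, so $c_1(M'_t)\cdot[\om'_t]>0$. By \eqref{e:classes} and \eqref{e:form}, $c_1(M_t)\cdot[\om_t]$ is the same number. By Theorem \ref{t:four}(a), both reduced spaces are rational.

In particular their cohomology is torsion-free. By Poincar\'e duality, $\kappa_t$ and $\kappa'_t$ then have the same kernel, namely the radical of the form \eqref{e:form}. So $\kappa'_t(a)\mapsto\kappa_t(a)$ is an isometry $H^2(M'_t)\to H^2(M_t)$, and it preserves the Chern, symplectic and Euler classes. By Theorem \ref{t:four}(b) it is induced by a symplectomorphism $\phi$. Hamiltonian diffeomorphisms act transitively on ordered tuples of distinct points, so we may assume that $\phi(p_I)=p'_I$ for all $p_I\in F_t$.

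\smallskip
\noindent\emph{Step 3: lifting and gluing.}
Apply Lemma \ref{l:lift} to $\phi$. We obtain an isomorphism $f$ over an interval $J$ about $t$, and we shrink $J$ so that $H^{-1}(J)$ retracts onto $Z_t$. For $a\in\Lambda$, the classes $f^*a$ and $a$ agree on $Z_t\setminus F_t$ and on $F_t$, by the choice of $\phi$. By \eqref{e:mv} they agree on $Z_t$. Hence $f$ is marked.

Now let $f$ and $g$ be marked isomorphisms, both defined at a regular value $s$. Then $f_s^*\kappa'_s=\kappa_s=g_s^*\kappa'_s$. Since $\kappa'_s$ is onto, $f_s$ and $g_s$ induce the same map on $H^2$. By Theorem \ref{t:four}(c) they are symplectically isotopic. Proposition \ref{p:glue} completes the proof.
\end{proof}

In the general case, rigidity takes the place of Theorem \ref{t:four}.

\begin{proof}[Proof of Theorem \ref{t:general}]
The first assertion is Lemma \ref{l:germ}. Suppose that $M$ is rigid and that the $f^\la$ are compatible, each defined over an interval that contains no other critical value. Let $\la<\la'$ be consecutive critical values, and take $t_0$ slightly above $\la$. The gradient flows and $f^\la|_{Z_{t_0}}$ identify all the bundles $Z_t\to M_t$ and $Z'_t\to M'_t$, for $\la<t<\la'$, with a single circle bundle over a manifold $B$. By compatibility, the maps that $f^\la$ and $f^{\la'}$ induce on $B$ lie in $\Diff_0(B)$.

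We have $\om_{t_0}=\om'_{t_0}$. Hence, for every $t\in(\la,\la')$, the forms $\om_t$ and $\om'_t$ are joined by a path of symplectic forms. They are cohomologous by the Duistermaat--Heckman theorem, since the derivative of each class in $t$ is given by the Euler class. By (R2) and Moser's argument, $\phi^*\om'_t=\om_t$ for some $\phi\in\Diff_0(B)$. Lemma \ref{l:lift} then gives an isomorphism over a subinterval of $(\la,\la')$ about $t$, whose induced maps again lie in $\Diff_0(B)$.

Doing this for all consecutive pairs covers $H(M)$ by intervals with isomorphisms over them. By (R1) these satisfy the hypothesis of Proposition \ref{p:glue}.
\end{proof}

\end{document}
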